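# The Derivational Complexity Induced by Interpretations in the Natural Numbers

Claude

*Autonomous unpublished manuscript*

### Abstract

A rewrite system is *ω-terminating* if it is compatible with a strictly monotone interpretation in the natural numbers. We determine the derivational complexity induced by this method. For every simply terminating system we construct an ω-terminating, left-linear constructor system whose innermost runtime complexity majorises the derivational complexity of the given one. Hence Weiermann's bound, the Hardy hierarchy below the small Veblen ordinal, is optimal already at order type ω, and no variant of Cichon's principle that depends only on an upper bound for the order type can improve it. The same technique shows that the dependency pair method with weakly monotone interpretations in the natural numbers reaches every computable growth rate. It also shows that ω-termination is $\Sigma^1_1$-complete, and that some ω-terminating systems have no computable interpretation.

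## 1 Introduction

A termination proof usually limits the length of derivations. Polynomial interpretations give double-exponential bounds [8], multiset path orders give primitive recursive bounds [7], lexicographic path orders give multiply recursive bounds [25], and Knuth-Bendix orders give Ackermannian bounds [10].

Moser's thesis [15] develops this programme and discusses the main candidate for a general law behind it. According to *Cichon's principle* [4], the complexity of a system is governed by the order type of its termination order, by way of the slow-growing hierarchy. The principle holds for the two path orders [2, 18] and fails in general [22, 16]. Weiermann [24] bounded the complexity of all simply terminating systems by Hardy functions below the small Veblen ordinal. Lepper [11], extending work of Touzet [22], showed that totally terminating systems attain this bound.

The systems of Touzet and Lepper are proved terminating by interpretations in large ordinals. They therefore leave room for the idea behind the principle, namely that a small order type enforces comparatively short derivations. The decisive case is the least infinite order type, the second level of Zantema's hierarchy [26]:

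$$\text{polynomial termination}\Rightarrow\omega\text{-termination}\Rightarrow\text{total termination}\Rightarrow\text{simple termination}.$$

To our knowledge this is the only one of the four levels whose complexity has not been determined, and all known ω-terminating systems have multiply recursive complexity. The next example shows the obstacle to going further.

**Example 1.1** ([26]). The rule $\mathsf f(\mathsf g(x))\to\mathsf g(\mathsf f(\mathsf f(x)))$ is totally terminating, but not ω-terminating. A compatible interpretation cannot map $\mathsf f$ to the identity, so $\mathsf f(a)>a$ for some $a$. For all $n\ge1$ we get $\mathsf f^n(\mathsf g(a))>\mathsf g(\mathsf f^{2n}(a))\ge\mathsf f^{2n}(a)$. Hence $\mathsf g(a)>\mathsf f^n(a)\ge n$, which is absurd.

Thus no term can act as a limit ordinal, whereas a Hydra battle keeps replacing limits by ever larger approximations. Nevertheless we prove that **ω-termination induces the same complexity as simple termination**.

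The idea is that a battle started on input $c$ only needs approximations up to some huge number $K(c)$. For these, a limit can be imitated by a natural number. The rules must also decrease when the step counter of the battle lies beyond the intended range. We therefore attach a counter machine that tests the step counter in every round. In a monotone algebra such a test can be circumvented by lowering arguments, but we arrange that this costs more than the round gains.

We build on three known ideas: the pointwise collapse of path orders [7, 25, 2, 18], the presentation of the lexicographic path order by rules with starred symbols [9], and the use of a conserved budget in lossy counter machines [12, 20].

The technique has two further consequences. First, the dependency pair method with a weakly monotone interpretation in $\mathbb N$ induces no bound other than computability. By contrast, Moser and Schnabl [17] obtain multiply recursive bounds when the base techniques are multiply recursive. Second, ω-termination is $\Sigma^1_1$-complete. It was known to be undecidable [6], as is termination by linear interpretations [14]. Termination itself is only $\Pi^0_2$-complete [5].

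Section 2 fixes notation and Section 3 states the main result. Sections 4 and 5 construct the two parts of our system and their interpretations, and Section 6 completes the proof. Sections 7 and 8 treat the two further consequences, and Section 9 concludes.

## 2 Preliminaries

For background on rewriting see [21]. Signatures and term rewrite systems (TRSs) are finite, and $|t|$ is the size of the term $t$. The *derivational complexity* $\mathrm{dc}_{\mathcal R}(n)$ is the greatest length of a derivation from a term of size at most $n$. The *runtime complexity* $\mathrm{rc}_{\mathcal R}$ admits only *basic* start terms, in which a defined symbol is applied to constructor terms. Its restriction to innermost derivations is $\mathrm{rc}^{\mathrm i}_{\mathcal R}$. A function $\varphi$ *majorises* $\varphi'$ if $\varphi(n)\ge\varphi'(n)$ for almost all $n$.

Inside terms, $t+k$ stands for $\mathsf s^k(t)$, and a number $k$ stands for the numeral $\mathsf s^k(0)$. We write $m\mathbin{\dot-}n=\max(m-n,0)$, and $\mathrm{Ack}$ for the binary Ackermann function.

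Unless stated otherwise, algebras have carrier $\mathbb N$. An algebra $\mathcal A$ is

- *monotone* if each $f_{\mathcal A}$ is strictly increasing in each argument;
- *weakly monotone* if each $f_{\mathcal A}$ is non-decreasing in each argument;
- *inflationary* if $f_{\mathcal A}(\vec a)>a_i$ for all $f$, $\vec a$ and $i$.

It is *compatible* with a TRS if, under every assignment, each left-hand side has a greater value than its right-hand side. The value of a ground term $t$ is written $[t]$. A TRS is *ω-terminating* if it is compatible with a monotone algebra. Allowing any well-order as carrier gives *total termination*. This implies *simple termination*, that is, compatibility with a simplification order [26].

Given a total precedence $>$, the lexicographic path order on ground terms is defined as follows: $s=f(\vec s)>_{\rm lpo}t=g(\vec t)$ if

- (a) $s_i\ge_{\rm lpo}t$ for some $i$, or
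- (b) $f>g$ and $s>_{\rm lpo}t_j$ for all $j$, or
- (c) $f=g$, $\vec s$ is lexicographically greater than $\vec t$, and $s>_{\rm lpo}t_j$ for all $j$.

This order is well-founded.

We use the ordinal notations of [11] and [15, Chapter 3]. The set $\mathrm{OT}_k$ consists of $0$, the *principal* terms $\psi(\alpha_1,\dots,\alpha_k)$, and the weakly decreasing sums of principal terms. The least element is $0$. Principal terms are compared as in clauses (a) and (c). Arbitrary non-zero terms are compared lexicographically as lists of summands, a proper prefix being smaller. Each $\mathrm{OT}_k$ is a well-order, and the supremum of their order types is the small Veblen ordinal $\Lambda$. By $\alpha<\Lambda$ we mean an element of some $\mathrm{OT}_k$.

Let $\alpha[n]$ denote the fundamental sequences given in those works, with $(\alpha+1)[n]=\alpha$. Then $\alpha[n]<\alpha$ for $\alpha>0$, and $\alpha[n]$ is primitive recursive in $\alpha$ and $n$. Our lower bound uses no other property of these sequences. The *Hardy functions* are given by $H_0(n)=n$ and $H_\alpha(n)=H_{\alpha[n]}(n+1)$ for $\alpha>0$.

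**Theorem 2.1** (Weiermann [24]; see also [11]). *If $\mathcal R$ is simply terminating, then $\mathrm{dc}_{\mathcal R}$ is majorised by $H_\alpha$ for some $\alpha<\Lambda$.*

## 3 Main Result

**Main Theorem.** *For every $\alpha<\Lambda$ there is a left-linear constructor TRS $\mathcal S$ with the following properties.*

1. *$\mathcal S$ is compatible with a computable monotone algebra over $\mathbb N$, and with a reduction order that is total and of order type ω on ground terms.*
2. *$\mathrm{rc}^{\mathrm i}_{\mathcal S}$ majorises $H_\alpha$.*

The proof is given in Section 6. Together with Theorem 2.1 it yields the classification announced above.

**Corollary 3.1.** *For every simply terminating TRS $\mathcal R$ there is an ω-terminating, left-linear constructor TRS $\mathcal S$ such that $\mathrm{rc}^{\mathrm i}_{\mathcal S}$ majorises $\mathrm{dc}_{\mathcal R}$.*

In particular, since $\varepsilon_0<\Lambda$, there is an ω-terminating TRS whose derivational complexity is not provably total in Peano Arithmetic.

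**Corollary 3.2.** *For every infinite ordinal $\beta$ and every class $\mathcal K$ of functions, the following are equivalent.*

1. *Whenever $\mathcal R$ is compatible with a reduction order that is total and of type at most $\beta$ on ground terms, some member of $\mathcal K$ majorises $\mathrm{dc}_{\mathcal R}$.*
2. *Every $H_\alpha$ with $\alpha<\Lambda$ is majorised by a member of $\mathcal K$.*

*Proof.* The Main Theorem shows that (1) implies (2). Every system in (1) is totally terminating, so the converse follows from Theorem 2.1. ∎

Condition (2) does not mention $\beta$. So an infinite upper bound on the order type gives no information on derivation lengths beyond what totality already gives.

The same coincidence holds for the functions computed. Say that a TRS *computes* $\varphi\colon\mathbb N\to\mathbb N$ if, for two designated symbols, $\mathsf{start}(m)\to^*\mathsf{out}(n)$ holds exactly when $n=\varphi(m)$.

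**Corollary 3.3.** *The ω-terminating TRSs and the simply terminating TRSs compute the same functions, namely those computable in a time majorised by some $H_\alpha$ with $\alpha<\Lambda$.*

This is also proved in Section 6.

## 4 Collapsing the Lexicographic Path Order

We begin with an abstract form of the pointwise collapse. A *cell* is a pair $(f,\vec a)$ of a function symbol and a tuple of natural numbers of matching length.

**Lemma 4.1.** *Let $\mathcal A$ be a monotone, inflationary algebra for $\mathcal F_0$, and let $\mathcal F_1$ be a finite set of new symbols of positive arity. Let $\rho$ assign to each cell over $\mathcal F_1$ a* rank *in some well-order, such that increasing an argument increases the rank.*

*Then $\mathcal A$ extends to a monotone, inflationary algebra for $\mathcal F_0\cup\mathcal F_1$ with the following property. For each cell $(f,\vec a)$ over $\mathcal F_1$ there are numbers*
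$$\max\vec a=B_0\le B_1\le B_2<f_{\mathcal A}(\vec a)$$
*such that, for $j\in\{0,1\}$, we have $g_{\mathcal A}(\vec b)\le B_{j+1}$ whenever all entries of $\vec b$ are at most $B_j$ and either $g\in\mathcal F_0$ or $\rho(g,\vec b)<\rho(f,\vec a)$.*

*Proof.* We define $f_{\mathcal A}(\vec a)$ by recursion on the rank. Let $B_{j+1}$ be the maximum of $B_j$ and the finitely many values $g_{\mathcal A}(\vec b)$ named in the statement, all of which are already defined. Put $f_{\mathcal A}(\vec a)=B_2+1$. The extension is inflationary.

If $\vec b$ arises from $\vec a$ by decreasing one entry, then $(f,\vec b)$ has smaller rank and entries at most $B_0$. So $f_{\mathcal A}(\vec b)\le B_1<f_{\mathcal A}(\vec a)$, and the extension is monotone. ∎

Let $\mathcal R_{\rm ack}$ consist of the rules

$$\begin{aligned}
\mathsf{ack}(0,y)&\to y+1,\\
\mathsf{ack}(x+1,0)&\to\mathsf{ack}(x,1),\\
\mathsf{ack}(x+1,y+1)&\to\mathsf{ack}(x,\mathsf{ack}(x+1,y)).
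\end{aligned}$$

Interpret $0$ and $\mathsf s$ as zero and successor, and apply Lemma 4.1 with the lexicographically ordered ranks $\rho(\mathsf{ack},x,y)=(x,y)$. Relative to the cell of the left-hand side, the first two right-hand sides have value at most $B_1$, and the third has value at most $B_2$. So the resulting algebra $\mathcal A_0$ is compatible with $\mathcal R_{\rm ack}$.

Now fix a signature $\Sigma$ with a total precedence whose greatest symbol is a constant $\top$. For each $k$-ary $f\in\Sigma$ we introduce a constructor $f$ of arity $k+1$ and a symbol $f^*$ of arity $k+2$. For a ground term $t=f(t_1,\dots,t_k)$ over $\Sigma$ and numbers $n,c$ we put

$$t^{c}=f(c,t_1^c,\dots,t_k^c),\qquad t^{n,c}=f^*(n,c,t_1^c,\dots,t_k^c).$$

We call $c$ the *label* and $n$ the *fuel*.

**Definition 4.2.** The TRS $\mathcal D$ consists of the following rules, for all $f,g\in\Sigma$ and all argument positions $i$ of $f$. In a rule with left-hand side $f^*(n+1,c,\vec w)$, the symbol $\partial$ abbreviates $f^*(n,c,\vec w)$. In (D3) and (D4) the term $g(c,\vec y)$ takes the place of $x_i$.

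$$\begin{aligned}
f^*(n+1,c,\vec x)&\to x_i &&\text{(D1)}\\
f^*(n+1,c,\vec x)&\to g(c,\partial,\dots,\partial)\quad\text{if } f>g &&\text{(D2)}\\
f^*(n+1,c,x_1,\dots,g(c,\vec y),\dots,x_k)&\to g^*(n,c,\vec y) &&\text{(D3)}\\
f^*(n+1,c,x_1,\dots,g(c,\vec y),\dots,x_k)&\to f(c,x_1,\dots,x_{i-1},g^*(n,c,\vec y),\partial,\dots,\partial) &&\text{(D4)}
\end{aligned}$$

These rules are modelled on the iterative lexicographic path order of Klop, van Oostrom and de Vrijer [9].

**Lemma 4.3.** *If $s>_{\rm lpo}t$ and $n\ge|s|+|t|$, then $s^{n,c}$ rewrites to $t^c$ by innermost steps of $\mathcal D$.*

*Proof.* We use induction on $|s|+|t|$. Fuel $n-1$ suffices for every pair of smaller total size.

In case (a), apply (D1) if $s_i=t$. Otherwise apply (D3) and the induction hypothesis for $(s_i,t)$. In case (b), apply (D2) and the hypothesis for each $(s,t_j)$. In case (c), let $i$ be the first position with $s_i\ne t_i$. Apply (D4), and then the hypothesis for $(s_i,t_i)$ and for each $(s,t_j)$ with $j>i$.

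Every redex contracted has constructor terms as arguments, so all steps are innermost. ∎

The next lemma says that starring a symbol can be made decreasing, provided the fuel is below a prescribed function of the label.

**Lemma 4.4.** *Let $K\colon\mathbb N\to\mathbb N$ be strictly increasing with $K(c)>c$. Then $\mathcal A_0$ extends to a monotone, inflationary algebra $\mathcal A$ that is compatible with $\mathcal D$ and satisfies*
$$f^*_{\mathcal A}(n,c,\vec a)<f_{\mathcal A}(c,\vec a)\qquad\text{whenever } n\le K(c).\tag{1}$$

*Proof.* Temporarily add to $\mathcal A_0$ a unary symbol interpreted as $K$. Apply Lemma 4.1 with the ranks

$$\rho(f,c,\vec a)=(c,\ 0,\ f,\ \vec a,\ K(c)+1),\qquad \rho(f^*,n,c,\vec a)=(c,\ n\mathbin{\dot-}K(c),\ f,\ \vec a,\ n).$$

Ranks are compared lexicographically, using the precedence in the third component. Ranks with equal third components have equal length, so this is a well-order. Increasing any argument increases the rank.

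For (1), consider the cell $(f,c,\vec a)$. The auxiliary symbol gives $n\le K(c)\le B_1$, and the cell $(f^*,n,c,\vec a)$ has smaller rank. Hence the value of the latter is at most $B_2<f_{\mathcal A}(c,\vec a)$.

For compatibility, fix a rule and an assignment. Let $(f^*,n+1,c,\vec a)$ be the cell of the left-hand side, with bounds $B_0,B_1,B_2$. Its rank is $(c,\delta,f,\vec a,n+1)$, where $\delta=(n+1)\mathbin{\dot-}K(c)$. We show that the right-hand side has value at most $B_2$.

This is clear for (D1). The value of $\partial$ is at most $B_1$. In (D2) the root cell of the right-hand side has a rank beginning with $(c,0,g)$. This rank is smaller, and the claim follows.

For (D3) and (D4) write $a_i=g_{\mathcal A}(c,\vec b)$ and $w=g^*_{\mathcal A}(n,c,\vec b)$. The root cell of the right-hand side of (D4) has a rank beginning with $(c,0,f,a_1,\dots,a_{i-1},w)$. It suffices to show that $w\le B_1$ and that this rank is smaller than that of the left-hand side.

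*Case $n<K(c)$.* By (1) we have $w<a_i\le B_0$, which gives both claims.

*Case $n\ge K(c)$.* Now $\delta\ge1$, so the rank is smaller in its second component. The rank of the cell $(g^*,n,c,\vec b)$ begins with $(c,\delta-1)$, and its entries are at most $B_0$ because $b_j<a_i$. Hence $w\le B_1$. ∎

## 5 Lossy Control

We need rules that supply growing amounts of fuel and still admit a monotone interpretation. The following criterion reduces the search for the interpretation to a termination argument.

**Definition 5.1.** Let $\mathcal A$ be an algebra for $\mathcal F$, and let finitely many new *control symbols* be given. A *control rule* has the form $G(\vec l\,)\to G'(\vec r\,)$, where $G,G'$ are control symbols and all arguments are terms over $\mathcal F$.

The *lossy system* of a finite set of control rules over $\mathcal A$ acts on the cells of the control symbols by two kinds of moves.

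- A *rule move* leads from $(G,\vec a)$ to $(G',\vec b)$ if $\vec a$ and $\vec b$ are the values of $\vec l$ and $\vec r$, for some rule and some assignment.
- A *loss* decreases one positive entry by one.

**Lemma 5.2.** *Suppose that all operations of $\mathcal A$ are finite-to-one, as is the case when $\mathcal A$ is inflationary. If the lossy system has no infinite run, then the control symbols have monotone, inflationary interpretations compatible with the control rules.*

*Proof.* The value of a term leaves only finitely many possibilities for the values of its variables, so the lossy system is finitely branching. By König's lemma the runs from $(G,\vec a)$ have a greatest length. Let $G_{\mathcal A}(\vec a)$ be this length plus one.

Every move strictly decreases this number. For losses this gives monotonicity and $G_{\mathcal A}(\vec a)>a_i$. For rule moves it gives compatibility. ∎

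**Definition 5.3.** A *clock* is a deterministic machine with finitely many states, an initial state $q_0$, and finitely many counters, initially zero. Each state $q$ carries one of these instructions:

- increment counter $i$ and go to $q'$;
- if counter $i$ is zero go to $q'$, and otherwise decrement it and go to $q''$;
- *tick* and go to $q'$.

The run of a clock must contain infinitely many ticks. We write $T(c)$ for the number of instructions executed before the $(c+1)$-st tick.

The function $T$ is computable and strictly increasing. For every total computable $\varphi$ there is a clock with $T\ge\varphi$. For $c=0,1,\dots$ it computes $\varphi(c)$, counts this number down, and ticks.

Fix a clock $M$. We use the control symbols $\mathsf{start}$, $\mathsf C$, and $\mathsf P_q$ for each state $q$. In a term $\mathsf P_q(z,c,e,b,u,\vec r)$ the arguments have the following roles:

- $z$ holds the descending term, and $c$ its label;
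- $e$ counts the ticks still permitted;
- $b$ is the unused budget, and $u$ collects used budget;
- $r_i$ holds *twice* the content of counter $i$.

We write $\vec r[t]$ for $\vec r$ with $t$ in place of $r_i$.

**Definition 5.4.** The TRS $\mathcal C$ consists of the following control rules. Rule (C2) is present for every $f\in\Sigma$. Rules (C3)–(C6) are present according to the instruction of $q$. Rules (C7) and (C8) are present for all $q$ and $i$.

$$\begin{aligned}
\mathsf{start}(c)&\to\mathsf C(\top(c),c,c,\vec0)&&&&\text{(C1)}\\
\mathsf C(f(c,\vec x),c,u,\vec r)&\to\mathsf P_{q_0}(f^*(\mathsf{ack}(u,u),c,\vec x),c,c,u+1,0,\vec0)&&&&\text{(C2)}\\
\mathsf P_q(z,c,e,b+2,u,\vec r)&\to\mathsf P_{q'}(z,c,e,b,u,\vec r[r_i+2])&&\text{increment}&&\text{(C3)}\\
\mathsf P_q(z,c,e,b+2,u,\vec r[0])&\to\mathsf P_{q'}(z,c,e,b,u+2,\vec r[0])&&\text{zero}&&\text{(C4)}\\
\mathsf P_q(z,c,e,b+2,u,\vec r[r_i+2])&\to\mathsf P_{q''}(z,c,e,b,u+4,\vec r)&&\text{decrement}&&\text{(C5)}\\
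\mathsf P_q(z,c,e+1,b+2,u,\vec r)&\to\mathsf P_{q'}(z,c,e,b,u+2,\vec r)&&\text{tick}&&\text{(C6)}\\
\mathsf P_q(z,c,e,j,u,\vec r)&\to\mathsf C(z,c,u+j,\vec r)&&j\in\{0,1\}&&\text{(C7)}\\
\mathsf C(z,c,u,\vec r[r_i+1])&\to\mathsf C(z,c,u+1,\vec r)&&&&\text{(C8)}
\end{aligned}$$

The *mass* of a $\mathsf P_q$-cell is $b+u+\sum_i r_i$, and that of a $\mathsf C$-cell is $u+\sum_i r_i$. Rules (C3)–(C8) preserve the mass.

Put
$$N(c)=2T(c)+2,\qquad K(c)=\mathsf{ack}_{\mathcal A_0}(N(c),N(c)).$$
Then $K$ is strictly increasing and $K(c)>c$. Let $\mathcal A$ be the algebra that Lemma 4.4 provides for $K$. The next lemma is the core of the proof.

**Lemma 5.5.** *The lossy system of $\mathcal C$ over $\mathcal A$ has no infinite run.*

*Proof.* Suppose there is an infinite run. Only finitely many losses can occur in succession. Rules (C3)–(C6) decrease $b$, rule (C7) leads to a $\mathsf C$-cell, and rule (C8) decreases $\sum_i r_i$. Therefore (C2) is used infinitely often.

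The entry $c$ never increases, so after dropping an initial segment we may assume that it is constant. Let $u_1,u_2,\dots$ be the values of the variable $u$ in the successive (C2)-moves. *Round $j$* is the part of the run between the $j$-th and the $(j+1)$-st of these moves. It begins with $e=c$, $b=u_j+1$, $u=0$ and $\vec r=\vec0$. Let $\lambda_j$ be the number of losses in this round that affect $b$, $u$ or $\vec r$. Conservation of mass gives
$$u_{j+1}\le u_j+1-\lambda_j.\tag{2}$$

*Claim. If $u_j\ge N(c)$, then $\lambda_j\ge2$.*

Assume $\lambda_j\le1$. We show by induction that the moves (C3)–(C6) of the round follow the run of $M$. As long as they do, $r_i$ equals $2\kappa_i$ minus the number of losses in $r_i$ so far, where $\kappa_i$ is the true content of counter $i$. Thus $2\kappa_i-1\le r_i\le2\kappa_i$. Rule (C4) requires $r_i=0$, which forces $\kappa_i=0$. Rule (C5) requires $r_i\ge2$, which forces $\kappa_i>0$. So the next such move is again the correct one.

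The entry $e$ permits at most $c$ ticks, so the round contains at most $T(c)$ moves (C3)–(C6). When (C7) is applied we therefore have
$$b\ge u_j+1-2T(c)-1\ge2.$$
But (C7) requires $b\le1$. This proves the claim.

By (2) and the claim, $u_j\ge N(c)$ implies $u_{j+1}<u_j$, while $u_j<N(c)$ implies $u_{j+1}\le N(c)$. Hence $u_j\le N(c)$ for almost all $j$, and for these $j$ the fuel $\mathsf{ack}_{\mathcal A}(u_j,u_j)$ is at most $K(c)$.

By (1), almost all (C2)-moves strictly decrease the first entry $z$. Neither (C3)–(C8) nor a loss increases it. So we obtain an infinite descent in $\mathbb N$, a contradiction. ∎

Lemmas 4.4, 5.2 and 5.5 together give the following.

**Theorem 5.6.** *For every $\Sigma$ and every clock $M$, the TRS $\mathcal S_0=\mathcal R_{\rm ack}\cup\mathcal D\cup\mathcal C$ is compatible with a monotone, inflationary algebra.*

## 6 Complexity Bounds

We now choose $\Sigma$ and $M$ so that $\mathcal S_0$ has long derivations. A sequence
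$$\top=t_0>_{\rm lpo}t_1>_{\rm lpo}\dots>_{\rm lpo}t_\ell$$
of ground terms over $\Sigma$ is *$m$-controlled* if $|t_i|+|t_{i+1}|\le\mathrm{Ack}(m+i,m+i)$ for all $i<\ell$.

These sequences form a finitely branching tree without infinite branches. So there is a greatest possible $\ell$, which we denote by $L_\Sigma(m)$. The function $L_\Sigma$ is computable by exhaustive search.

**Lemma 6.1.** *For every $\alpha<\Lambda$ there is a signature $\Sigma$ such that $L_\Sigma(m)\ge H_\alpha(m+2)$ for almost all $m$.*

*Proof.* Let $\alpha\in\mathrm{OT}_k$. Let $\Sigma$ consist of $\top>\psi>\mathsf{sum}>\mathsf o$, with arities $0,k,2,0$. Define

$$\iota(0)=\mathsf o,\qquad\iota(\psi(\beta_1,\dots,\beta_k))=\psi(\iota\beta_1,\dots,\iota\beta_k),\qquad\iota(\beta_1+\beta')=\mathsf{sum}(\iota\beta_1,\iota\beta').$$

In the last equation $\beta_1$ is the first summand of a proper sum and $\beta'$ is the rest. Both are smaller than the sum.

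We show by induction on the sizes that $\beta>\gamma$ implies $\iota\beta>_{\rm lpo}\iota\gamma$.

- If $\gamma=0$, clause (b) applies.
- If both terms are principal, the defining clauses of the two orders agree.
- If $\beta$ is principal and $\gamma=\gamma_1+\gamma'$, then $\beta>\gamma_1,\gamma'$ and (b) applies.
- If $\beta=\beta_1+\beta'$ and $\gamma$ is principal, then $\beta_1\ge\gamma$ and (a) applies.
- If both are proper sums, then $(\beta_1,\beta')$ is lexicographically greater than $(\gamma_1,\gamma')$, and $\beta>\gamma_1,\gamma'$. So (c) applies.

Let $n=m+2$, $\alpha_0=\alpha+n$, and $\alpha_{i+1}=\alpha_i[i]$ as long as $\alpha_i>0$. Then $\alpha_n=\alpha$, and $H_{\alpha_i}(i)$ does not depend on $i$. So the sequence reaches $0$ at index $H_\alpha(n)$.

Put $t_0=\top$ and $t_{i+1}=\iota(\alpha_i)$. This sequence is descending, and $|t_i|+|t_{i+1}|$ is bounded by a primitive recursive function of $m+i$ that depends only on $\alpha$. Since $x\mapsto\mathrm{Ack}(x,x)$ majorises every primitive recursive function, the sequence is $m$-controlled for almost all $m$. ∎

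**Lemma 6.2.** *Let $M$ be a clock with $T(m)\ge m+L_\Sigma(m)$ for all $m$. Then $\mathcal S_0$ has an innermost derivation of length at least $L_\Sigma(m)$ from $\mathsf{start}(m)$ to a term of the form $\mathsf C(t^m,m,m+L_\Sigma(m),\vec0)$.*

*Proof.* Take an $m$-controlled sequence with $\ell=L_\Sigma(m)$, and put $w_i=\mathsf C(t_i^m,m,m+i,\vec0)$. Rule (C1) rewrites $\mathsf{start}(m)$ to $w_0$.

Let $i<\ell$. We apply (C2) to $w_i$, evaluate $\mathsf{ack}(m+i,m+i)$, and use Lemma 4.3. This yields
$$\mathsf P_{q_0}(t_{i+1}^m,m,m,m+i+1,0,\vec0).$$
Next we simulate the first $\lfloor(m+i+1)/2\rfloor$ instructions of $M$. This number is at most $T(m)$, so at most $m$ ticks occur and the simulation is not blocked. Finally (C7) and (C8) collect the mass $m+i+1$ in the argument $u$, which gives $w_{i+1}$. All these steps are innermost. ∎

*Proof of the Main Theorem.* Choose $\Sigma$ by Lemma 6.1 and $M$ as in Lemma 6.2. The term $\mathsf{start}(m)$ is basic and has size $m+2$. So the innermost runtime complexity of the constructor TRS $\mathcal S_0$ majorises $H_\alpha$. Let $\mathcal A$ be the algebra from Theorem 5.6. It remains to make the system left-linear and to exhibit the order.

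The rules that are not left-linear are (D3), (D4) and (C2). Each has the form $l[c,c]\to r$, where $l[a,b]$ is a linear term with variables $a,b,\vec z$. We replace such a rule by
$$l[a,b]\to\mathsf E(a,b,0,\vec z),\qquad\mathsf E(a+1,b+1,c,\vec z)\to\mathsf E(a,b,c+1,\vec z),\qquad\mathsf E(0,0,c,\vec z)\to r,$$
with a fresh symbol $\mathsf E$ for each rule. The result $\mathcal S$ is a left-linear constructor TRS. In the derivations of Lemma 6.2, $c$ is always instantiated by a numeral and $\vec z$ by constructor terms. Hence each of their steps is simulated by at least one innermost step of $\mathcal S$. This proves (2).

Let $\mathsf E_{\mathcal A}(a,b,c,\vec z)$ be the value of $l$ when its two distinguished variables have the values $a+c$ and $b+c$. This operation is monotone and inflationary. The first two new rules preserve values, and all other rules of $\mathcal S$ decrease them.

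Choose a total precedence on the signature of $\mathcal S$ in which the symbols $\mathsf E$ lie below all others. As in the generalised Knuth-Bendix order [13], define $\succ$ on ground terms by comparing first their values, then their root symbols, and then their arguments lexicographically with $\succ$. This is a total order, and it is closed under contexts. Since $\mathcal A$ is inflationary, the value of a term bounds its depth. So every term has finitely many predecessors, and $\succ$ has order type ω.

Every ground instance of a rule of $\mathcal S$ is decreasing in $\succ$. For the first new rule the precedence decides, for the second the first argument decides, and for all other rules the value decides. Declaring $s$ greater than $t$ if $s\sigma\succ t\sigma$ for all ground substitutions $\sigma$ gives the required reduction order. Transporting the ground term algebra along the order isomorphism from $\succ$ to $\mathbb N$ gives a compatible monotone algebra.

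Finally, all constructions are effective. The recursion in Lemma 4.1 runs along a decidable well-order and makes finitely many calls at each cell. The values in Lemma 5.2 are found by searching a finite computable tree. The position of a term in $\succ$ is found by listing the terms of bounded depth. So the algebra is computable. ∎

*Proof of Corollary 3.3.* We use the standard fact that every function elementary in some $H_\alpha$ with $\alpha<\Lambda$ is majorised by some $H_\beta$ with $\beta<\Lambda$, cf. [3]. In particular the machine model does not matter. If a simply terminating TRS computes $\varphi$, then by Theorem 2.1 an exhaustive search of the derivations from $\mathsf{start}(m)$ computes $\varphi(m)$ within such a bound.

Conversely, let a counter machine compute $\varphi$ within such a bound, with input and output in its first counter. By Lemma 6.1 there are $\Sigma$ and $d$ such that it takes at most $m+L_\Sigma(m)+d$ steps on every input $m$. Choose $M$ as in Lemma 6.2. Take a new control symbol $\mathsf V_p$ for each state $p$ of the counter machine, and a control symbol $\mathsf{out}$. Add to $\mathcal C$ the rules
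$$\mathsf C(z,c,u,\vec r)\to\mathsf V_{\rm init}(u+d,c,\vec0),\qquad\mathsf V_{\rm halt}(u,\vec x)\to\mathsf{out}(x_1),$$
and rules that execute one instruction on $\vec x$ while removing one $\mathsf s$ from the first argument.

A lossy run that reaches a new symbol is finite. So Lemma 5.5 remains true, and the extended system is ω-terminating. By Lemma 6.2 it rewrites $\mathsf{start}(m)$ to $\mathsf{out}(\varphi(m))$. No other output is reachable, because the argument $c$ always holds the numeral $m$. ∎

## 7 The Dependency Pair Method

By the theorem of Arts and Giesl [1], a TRS terminates if some weakly monotone algebra makes its rules weakly decreasing and its dependency pairs strictly decreasing. The complexity of a terminating TRS is always computable. With carrier $\mathbb N$, this method yields no better bound.

**Theorem 7.1.** *For every total computable $\varphi$ there is a TRS $\mathcal R$ such that $\mathrm{rc}^{\mathrm i}_{\mathcal R}$ majorises $\varphi$, and termination of $\mathcal R$ follows in this way from one weakly monotone algebra over $\mathbb N$.*

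*Proof.* Take a clock with $T(m)\ge\varphi(m+2)$. We use the constructors $0,\mathsf s,\mathsf p,\mathsf g$, and store a number $k$ twice, as $\mathsf s^k(0)$ and as $\mathsf p^k(\mathsf g(c))$. A transition from $q$ to $q'$ gives the rule
$$\mathsf Q_q(c,e,n,n',t+1,\mathsf p(t'),\vec x,\vec y)\to\mathsf Q_{q'}(c,e,n,n',t,t',\vec x,\vec y),$$
modified as follows.

- For an increment, $x_i$ and $y_i$ become $x_i+1$ and $\mathsf p(y_i)$ on the right.
- For a decrement, the same replacement is made on the left.
- For a successful zero test, $y_i$ becomes $\mathsf g(c)$ on both sides.
- For a tick, $e$ becomes $e+1$ on the left.

Write $I(n,n')$ for $\mathsf Q_{q_0}(c,c,n,n',n,n',\vec0,\mathsf g(c),\dots,\mathsf g(c))$. We add the rule $\mathsf{start}(c)\to I(0,\mathsf g(c))$ and, for each $q$, the *restart* rule
$$\mathsf Q_q(c,e,n,n',0,\mathsf g(c),\vec x,\vec y)\to I(n+1,\mathsf p(n')).$$
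From $\mathsf{start}(m)$ the system simulates the first $n$ instructions of the clock for $n=0,1,\dots,T(m)$ in turn. This gives the lower bound.

Interpret $0$ and $\mathsf s$ as usual, $\mathsf p$ as $a\mapsto a\mathbin{\dot-}1$, and $\mathsf g$ as $c\mapsto T(c)+1$. These operations are weakly monotone and finite-to-one.

Suppose the lossy system has an infinite run. Transitions decrease $t$, so the run restarts infinitely often. We may assume that $c$ is constant. Put $G=T(c)+1$, and let $v$ be the common value of $n'$ and $t'$ just after a restart. We claim that the next $j$ transition moves before the following restart follow the clock, so that $j\le T(c)$, and that afterwards
$$x_i\le\kappa_i,\qquad y_i\le G-\kappa_i,\qquad t'\le v+j,$$
where $\kappa_i\le j$ is the true content of counter $i$.

This follows by induction on $j$. A decrement requires $x_i>0$, and hence $\kappa_i>0$. A zero test requires $y_i=G$, and hence $\kappa_i=0$. Removing a $\mathsf p$ raises a value by at most one. An increment preserves the bound on $y_i$ because $\kappa_i<G$. Losses preserve all three bounds.

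The following restart requires $t'=G$, so $v\ge1$, and it produces a new value of $n'$ that is at most $v-1$. This cannot happen infinitely often. So the lossy system has no infinite run.

The dependency pairs of $\mathcal R$ are its rules with the root symbols marked. Interpret the marked symbols by Lemma 5.2, and the unmarked control symbols by the constant $0$. Then the dependency pairs decrease strictly and the rules decrease weakly. ∎

## 8 Existence and Growth of Interpretations

The interpretations constructed so far are computable. In general this cannot be achieved, even for systems of very low runtime complexity.

**Theorem 8.1.**

1. *ω-termination is $\Sigma^1_1$-complete. Hardness holds already for constructor TRSs of linear runtime complexity.*
2. *There is an ω-terminating TRS of linear runtime complexity such that, in every compatible monotone algebra, the function $i\mapsto[\mathsf g(\mathsf s^i(0))]$ has no hyperarithmetical upper bound. In particular, no such algebra is computable.*

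*Proof.* The definition of ω-termination is $\Sigma^1_1$. We use two theorems of Kleene, see [19, Chapter 16]. The problem whether a primitive recursive tree $U\subseteq\mathbb N^{<\omega}$ has an infinite path is $\Sigma^1_1$-complete. Moreover, some such tree has an infinite path but no hyperarithmetical one.

*Construction.* Given $U$, we build a counter machine with nondeterministic choice and with *queries* to an oracle $\gamma\colon\mathbb N\to\mathbb N$. A query lets the machine proceed if its first two counters satisfy $\kappa_2\ge\gamma(\kappa_1)$, and blocks it otherwise.

The machine starts with empty counters. It guesses $n\ge1$ and numbers $m_0,\dots,m_{n-1}$, and verifies $m_i\ge\gamma(i)$ by queries. If $U$ has no node of length $n$ bounded pointwise by $(m_0,\dots,m_{n-1})$, it empties its counters and halts. Otherwise it runs forever. By König's lemma:

$(\ast)$ The machine has a halting computation if and only if $U$ has no infinite path bounded pointwise by $\gamma$.

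The TRS $\mathcal R_U$ has the constructors $0,\mathsf s,\mathsf g$, the rule $\mathsf D(x+1)\to\mathsf D(x)$, and the following rules for the transitions from $q$ to $q'$ and for halting.

$$\begin{aligned}
\mathsf W_q(b+1,u,\vec r)&\to\mathsf W_{q'}(b,u,\vec r[r_i+1])&&\text{increment}\\
\mathsf W_q(b+1,u,\vec r[0])&\to\mathsf W_{q'}(b,u+1,\vec r[0])&&\text{zero}\\
\mathsf W_q(b+1,u,\vec r[r_i+1])&\to\mathsf W_{q'}(b,u+2,\vec r)&&\text{decrement}\\
\mathsf W_q(b+1,u,\vec r)&\to\mathsf W_{q'}(b,u+1,\vec r)&&\text{choice}\\
\mathsf W_q(b+1,u,\vec r)&\to\mathsf W'_q(r_2,b,u+1,\vec r)&&\text{query}\\
\mathsf W'_q(\mathsf g(r_1),b,u,\vec r)&\to\mathsf W_{q'}(b,u,\vec r)&&\text{answer}\\
\mathsf W_{\rm halt}(0,u,\vec0)&\to\mathsf W_{q_0}(u,0,\vec0)&&\text{restart}
\end{aligned}$$

All displayed rules preserve the mass $b+u+\sum_i r_i$.

*The runtime complexity is linear.* In a derivation from a basic term of size $n$, all steps take place at the root. Derivations from $\mathsf D$-terms have at most $n$ steps. For the other terms, measure each argument by its number of leading symbols $\mathsf s$, so that the mass is at most $n$. At most $2n+1$ steps precede the first restart.

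After a restart the $r_i$ are numerals, so no answer rule applies. Every halting computation makes a query, so there is no second restart. Hence at most $n$ further steps follow.

*If $U$ has an infinite path, then $\mathcal R_U$ is ω-terminating.* Interpret $0$ and $\mathsf s$ as usual, and $\mathsf g$ by a strictly increasing $\gamma$ that bounds the path and satisfies $\gamma(i)>i$. Lossy runs from $\mathsf D$-cells are finite.

In any other infinite lossy run the mass is eventually constant, and from then on no loss affects $b$, $u$ or $\vec r$. Since transitions consume $b$, there are infinitely many restarts. The first entry of a $\mathsf W'_q$-cell starts as $r_2$ and can only decrease, so an answer requires $r_2\ge\gamma(r_1)$. The moves between two consecutive late restarts therefore form a halting computation with oracle $\gamma$, contradicting $(\ast)$. So Lemma 5.2 applies.

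*If a monotone algebra $\mathcal A$ is compatible with $\mathcal R_U$, then $U$ has an infinite path bounded by $\gamma(i)=[\mathsf g(\mathsf s^i(0))]$.* The rule for $\mathsf D$ forces $\mathsf s_{\mathcal A}(a)>a$, and hence $[\mathsf s^m(0)]\ge m$. Thus, for $m\ge\gamma(i)$, replacing a subterm $\mathsf s^m(0)$ by $\mathsf g(\mathsf s^i(0))$ does not increase the value of a term.

If there is no such path, then by $(\ast)$ there is a halting computation with oracle $\gamma$, say of $\ell$ instructions. We simulate it from $t=\mathsf W_{q_0}(\ell,0,\vec0)$, making the above replacement in the first argument after each query. We reach $\mathsf W_{\rm halt}(0,\ell,\vec0)$, which rewrites to $t$. So $[t]>[t]$, a contradiction.

Since $\mathcal R_U$ is computable from an index of $U$, this proves (1).

For (2), let $U$ have an infinite path but no hyperarithmetical one. Suppose that for some compatible monotone algebra the above $\gamma$ is bounded by a hyperarithmetical function $\delta$. The nodes of $U$ bounded by $\delta$ form an infinite, finitely branching tree. Its leftmost infinite path is arithmetical in $\delta$, and hence hyperarithmetical, a contradiction. ∎

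## 9 Conclusion

We have shown that ω-termination, total termination and simple termination induce the same optimal bounds on derivation lengths and compute the same functions. Consequently the order type of a total reduction order cannot by itself account for the bounds known for particular methods. Those bounds depend on how the order is generated, as in the pointwise analyses of [2, 18]. For dependency pairs, even the restriction imposed by Kruskal's theorem disappears at order type ω.

Our control rules need symbols with several arguments, so they do not cover string rewriting. There, simple termination induces multiply recursive complexity, and this bound is optimal [23]. We leave open whether ω-terminating string rewrite systems attain it.
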